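\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\noi}{\noindent}
\DeclareMathOperator{\erfc}{erfc}

\title{The highest complete excursion of a reflected Brownian motion,
without excursion theory. Application to local score}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noi Let $U^*(t)$ be the height of the highest excursion that a reflected
Brownian motion completes before time $t$, and let $\theta^*(t)$ be the time
this excursion takes to reach its top. Chabriac, Lagnoux, Mercier and Vallois
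obtained the density of $(U^*(t),\theta^*(t))$ from It\^o's excursion theory
and a decomposition of the path at its maximum. We give a short proof of their
theorem, whose Brownian input is the strong Markov property and the classical
Laplace transforms of hitting times. We also evaluate the expectation left in
their formula, so that the density becomes a product of two explicit series.
Their simulation formula and the two marginal laws follow in a few lines, and
their limit theorem for the Lindley process is proved by continuous mapping.

\medskip
\noi\emph{Keywords:} reflected Brownian motion, strong Markov property,
exponential time, Lindley process, local score.

\noi\emph{MSC:} 60J65, 60G40, 60F17, 60G50.
\end{abstract}

\section{Introduction}

\noi{\bf 1.1}\ To look for atypical segments in a DNA or protein sequence, one
gives a score $\epsilon_i$ to the $i$-th letter and maximizes the total score
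over all segments \cite{KA90}. With $S_n=\epsilon_1+\cdots+\epsilon_n$ and
$S_0=0$, this maximum, the local score, is the running maximum of the Lindley
process
\begin{equation}\label{lindley}
U_n=S_n-\min_{0\le i\le n}S_i .
\end{equation}
Suppose that the scores are i.i.d., with mean $0$ and variance $1$. Chabriac,
Lagnoux, Mercier and Vallois \cite{CLMV} considered the highest excursion of
$(U_k)$ among those that are over by time $n$. They studied its height $U_n^*$
together with the length $\theta_n^*$ of its ascent. The statistical use of
such a pair is discussed in \cite{LMV17}.

\medskip
\noi{\bf 1.2}\ For large $n$ one is led to the corresponding pair
$(U^*(t),\theta^*(t))$ for a reflected Brownian motion $U$. The main theorem
of \cite{CLMV} gives its density. The proof there has three stages. The master
formula of excursion theory replaces $t$ by the inverse local time $\tau_1$. A
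theorem of Vallois \cite{V91} then splits the path on $[0,\tau_1]$ at its
maximum. Finally, the law of $\tau_1$ given this maximum is identified with
that of a random series, by iterating an equation in distribution and
estimating the remainder with a martingale. The density is expressed as a
double integral of an expectation involving this series. A further
computation, with Bessel functions, yields the law of $\theta^*(t)$.

We know of no other written proof. The sequels \cite{LMV15,LMV19} treat related
functionals by means of the Brownian bridge. For bridges, the joint law of the
maximum and its location is also obtained by splitting the path at the
maximum, see \cite{PY96,Kh18}.

\medskip
\noi{\bf 1.3}\ The proof below needs none of the three stages. It rests on one
observation. Stop $U$ at an independent exponential time $\zeta$, and let $T_x$
be the hitting time of $x$. Given $T_x<\zeta$, the ascent from the last zero up
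to $x$ belongs to the past of $T_x$, whereas the final value of $U^*(\zeta)$,
if it is at least $x$, is decided by the future of $T_x$. Hence the ascent to
the random level $U^*(\zeta)$ can be treated as an ascent to a fixed level.
This determines the joint law at time $\zeta$ (Proposition \ref{prop:exp}). To
recognize the formula of \cite{CLMV}, it remains to compute one Laplace
transform (Proposition \ref{prop:h}).

The separate ingredients are classical, although we prove them for
completeness. The hyperbolic tangent law of $U^*(\zeta)$ is well known, see
\cite{PY01,PW14}, and the identity \eqref{inverse} from which we derive it is
used in \cite[Proposition 2.7]{CLMV}. The law of the ascent to a fixed level
goes back to Williams \cite{W74}, see also \cite{PY99,ZH12}. We obtain it from
the visits to a small level, as in L\'evy's downcrossing approximation.
Slicing the range of a maximum into thin layers is a device of Lehoczky
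\cite{L77}. A formula equivalent to \eqref{lapW} is derived in \cite{CLMV} by
another method. Our contribution is the reduction to a fixed level and the
resulting proof, together with the explicit form \eqref{explicit} of the
density, which we have not seen elsewhere.

Section \ref{sec:results} contains the Brownian statements. The main one is
Theorem \ref{th:main}. Theorems \ref{th:main} to \ref{th:U} contain the four
theorems with the same numbers in \cite{CLMV}. Section \ref{sec:discrete}
returns to the Lindley process. The proofs are in Section \ref{sec:proofs},
that of Theorem \ref{th:main} being complete at the end of Section
\ref{ssec:main}. No result of \cite{CLMV} is assumed.

\section{Theoretical results}\label{sec:results}

\subsection{Notation}

Let $B$ be a standard Brownian motion from $0$ and $U=|B|$. The zeros of $U$ on
either side of $t$ are
\[
g(t)=\sup\{s\le t:U(s)=0\},\qquad d(t)=\inf\{s\ge t:U(s)=0\}.
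\]
For $t>0$ we put
\begin{equation}\label{defs}
\begin{gathered}
U^*(t)=\max_{0\le s\le g(t)}U(s),\qquad
f^*(t)=\sup\{s\le g(t):U(s)=U^*(t)\},\\
g^*(t)=g(f^*(t)),\qquad d^*(t)=d(f^*(t)),\qquad \theta^*(t)=f^*(t)-g^*(t).
\end{gathered}
\end{equation}
To a level $x\ge0$ we attach the times
\[
T_x=\inf\{s\ge 0:U(s)=x\},\qquad \theta_x=T_x-g(T_x),\qquad D_x=d(T_x).
\]
Throughout, $q>0$ and $\beta\ge0$ are Laplace variables, and
\[
\mu=\sqrt{2q},\qquad \nu=\sqrt{2(q+\beta)}.
\]
Write $\E_a$ for the expectation when $U$ starts from $a$. Optional stopping of
the martingales $e^{\pm\mu B(s)-qs}$ gives the familiar formulas, for $0<a<x$,
\begin{equation}\label{hit}
\E e^{-qT_x}=\frac1{\cosh\mu x},\qquad
\E_xe^{-qT_0}=e^{-\mu x},\qquad
\E_a\big[e^{-qT_x};\,T_x<T_0\big]=\frac{\sinh\mu a}{\sinh\mu x}.
\end{equation}

The formulas of \cite{CLMV} involve the following auxiliary variables, all
independent.

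1) $\xi,\xi',\xi_1,\xi_2,\dots$ have the law of the hitting time of $1$ by a
three-dimensional Bessel process from $0$. We only need the Laplace transform
and the density of this law (see \cite{BPY}):
\begin{equation}\label{xi}
\E e^{-q\xi}=\frac{\mu}{\sinh\mu},\qquad
p_\xi(u)=\sum_{k\ge1}(-1)^{k+1}\pi^2k^2e^{-\pi^2k^2u/2},\quad u>0 .
\end{equation}

2) $e_0,e_1,\dots$ are exponential with mean $1$. With
$\Gamma_k=e_1+\cdots+e_k$, we set
\[
\lambda(v)=v^2(\xi_1+\xi_2)+\sum_{k\ge1}
\frac{\xi_{2k+1}+\xi_{2k+2}}{(1/v+\Gamma_k)^2}\quad(v>0),
\qquad W=e_0^2\,\lambda(1/e_0).
\]
The series converges a.s., since $\Gamma_k\sim k$ and $\E\xi<\infty$.

3) $\alpha_1$ has density $\frac2\pi(1-a^2)^{-1/2}$ on $(0,1)$, and $\alpha_2$
is uniform on $(0,1)$.

\smallskip
Finally, $r_+=\max(r,0)$ and $\erfc(z)=\frac2{\sqrt\pi}\int_z^\infty
e^{-u^2}du$. By the reflection principle, $s\mapsto\erfc(a/\sqrt{2s})$ is the
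distribution function of the hitting time of $a$ by $B$. Hence
\begin{equation}\label{erfc}
\int_0^\infty qe^{-qs}\erfc\big(a/\sqrt{2s}\big)\,ds=e^{-\mu a},\qquad a>0 .
\end{equation}

\subsection{Distribution of the pair $(U^*(t),\theta^*(t))$}

We begin with the law of the pair at an exponential time.

\begin{propo}\label{prop:exp}
Let $\zeta$ be exponential with rate $q$ and independent of $U$. For every
bounded continuous function $\varphi$ on $[0,\infty)$,
\begin{equation}\label{exp}
\E\big[\varphi(U^*(\zeta))\,e^{-\beta\theta^*(\zeta)}\big]
=\int_0^\infty\varphi(x)\,\frac{\nu}{\sinh\nu x}\,
\frac{\sinh\mu x}{\cosh^2\mu x}\,dx .
\end{equation}
\end{propo}

The first fraction in \eqref{exp} is inverted by \eqref{xi}. The second is
inverted by the nonnegative function
\begin{equation}\label{defh}
h(s)=\sqrt{\frac2\pi}\;\E\left[\frac{e_0^2}{W}
\Big\{\sqrt{(s-\xi')_+}-\sqrt{(s-\xi'-W)_+}\Big\}\right],
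\end{equation}
which vanishes for $s\le0$.

\begin{propo}\label{prop:h}
We have
\begin{equation}\label{laph}
\int_0^\infty qe^{-qs}h(s)\,ds=\frac{\sinh\mu}{\cosh^2\mu}.
\end{equation}
Consequently,
\begin{equation}\label{seriesh}
h(s)=2\sum_{k\ge0}(-1)^k(2k+1)\erfc\Big(\frac{2k+1}{\sqrt{2s}}\Big),
\qquad s>0 .
\end{equation}
\end{propo}

Together, the two propositions give the main theorem.

\begin{theorem}\label{th:main}
For every $t>0$, the pair $(U^*(t),\theta^*(t))$ has density
\begin{equation}\label{density}
p_t(x,y)=\sqrt{\frac2\pi}\,\frac{\rho(x,y)}{x^4}\,
p_\xi\Big(\frac y{x^2}\Big),\qquad x>0,\ 0<y<t,
\end{equation}
where, with $\rho_1=t-y-x^2u$,
\begin{equation}\label{rho}
\rho(x,y)=\int_{\R_+^2}\E\left[\frac1{\lambda(v)}\left\{\sqrt{(\rho_1)_+}
-\sqrt{\Big(\rho_1-\frac{x^2}{v^2}\lambda(v)\Big)_+}\right\}\right]
p_\xi(u)\,\frac{e^{-1/v}}{v^2}\,du\,dv .
\end{equation}
Equivalently, in terms of the series \eqref{xi} and \eqref{seriesh},
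\begin{equation}\label{explicit}
p_t(x,y)=\frac1{x^3}\,p_\xi\Big(\frac y{x^2}\Big)\,
h\Big(\frac{t-y}{x^2}\Big).
\end{equation}
\end{theorem}

Formulas \eqref{density} and \eqref{rho} are those of \cite{CLMV}. A change of
variable turns them into a formula suited to simulation.

\begin{theorem}\label{th:simul}
Let $Z=\xi+\xi'+\alpha_2^2W$. For $t>0$ and every bounded Borel function $f$ on
$\R_+^2$,
\[
\E f(U^*(t),\theta^*(t))=\sqrt{\frac\pi2}\;
\E\left[f\Big(\frac{\alpha_1\sqrt t}{\sqrt Z},\frac{t\alpha_1^2\xi}{Z}\Big)
\frac{\alpha_2e_0^2}{\sqrt Z}\right].
\]
\end{theorem}

\subsection{The marginal distributions}

\begin{theorem}\label{th:theta}
The density of $\theta^*(t)$ at $y\in(0,t)$ is
\[
\frac1y\sum_{k\ge1}(-1)^{k+1}\frac{\sinh(\pi kc)}{\cosh^2(\pi kc)},
\qquad\text{where } c=\sqrt{\frac{y}{t-y}} .
\]
\end{theorem}

\begin{theorem}\label{th:U}
The density of $U^*(t)$ at $x>0$ is
\[
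4\sqrt{\frac2{\pi t}}\,\sum_{k\ge1}(-1)^{k-1}k\,e^{-2k^2x^2/t}.
\]
Moreover, $U^*(t)$ has the law of $\sqrt{t\gamma}\,b^*$, where $\gamma$ and
$b^*$ are independent, $\gamma$ has the arcsine law (the law of $g(1)$), and
$b^*$ has the Kolmogorov law
$\P(b^*>x)=2\sum_{k\ge1}(-1)^{k-1}e^{-2k^2x^2}$.
\end{theorem}

\section{Application to the discrete case}\label{sec:discrete}

Let the $\epsilon_i$ be i.i.d., with mean $0$ and variance $1$. Define $U_n^*$
and $\theta_n^*$ by applying \eqref{defs} to the sequence \eqref{lindley}, with
integer times. For $M>0$, let $B^M$ be the polygonal line through the points
$(k/M,S_k/\sqrt M)$, and let
\[
U^M(s)=B^M(s)-\min_{r\le s}B^M(r).
\]
A superscript $M$ indicates that the definitions \eqref{defs} are applied to
$U^M$. The next statement is Theorem 3.3 of \cite{CLMV}, with its consequence
for the local score.

\begin{theorem}\label{th:limit}
For every $t>0$, as $M\to\infty$,
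\[
\big(g^{M,*},f^{M,*},d^{M,*},\theta^{M,*},U^{M,*}\big)(t)\ \longrightarrow\
\big(g^*,f^*,d^*,\theta^*,U^*\big)(t)
\]
in distribution. In particular, the law of $(U_n^*/\sqrt n,\theta_n^*/n)$
converges weakly to the law with density $p_1$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We shall use that a.s.\ $U^*(t)>0$ and that $f^*(t)$ is the only point of
$[0,g(t)]$ where $U$ equals $U^*(t)$. The first fact holds because zeros of $U$
accumulate at $0$. Here is the usual argument for the second. For rational
$r>0$, let $\eta_r=\inf\{s\ge r:U(s)=\max_{[0,r]}U\}$. By the strong Markov
property, a.s.\ for every such $r$, $U$ exceeds $U(\eta_r)$ immediately after
$\eta_r$. If there were two maximum points $s_1<s_2$, a rational
$r\in(s_1,s_2)$ would give $U(\eta_r)=U^*(t)$ and $\eta_r\le s_2<g(t)$, a
contradiction. It follows that
\begin{equation}\label{unique}
\theta^*(t)=\theta_{U^*(t)}\quad\text{a.s.}
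\end{equation}

\subsection{Proof of Proposition \ref{prop:exp}}

Write $X=U^*(\zeta)$.

\medskip
\noi{\bf 1)} \emph{The height.} We have $U^*(t)\ge x$ exactly when $U$ hits $x$
and returns to $0$ by time $t$:
\begin{equation}\label{inverse}
\{U^*(t)\ge x\}=\{D_x\le t\}.
\end{equation}
By \eqref{hit} and the strong Markov property at $T_x$,
\begin{equation}\label{tanh}
\P(X\ge x)=\E e^{-qD_x}=\frac{e^{-\mu x}}{\cosh\mu x}=1-\tanh\mu x .
\end{equation}
So $X$ has density $\mu/\cosh^2\mu x$.

\medskip
\noi{\bf 2)} \emph{The ascent to a fixed level.} Let $0<a<x$. Put
$\sigma_1=T_a$, and let $\sigma_{n+1}$ be the first visit to $a$ after
$d(\sigma_n)$. The first visit $V_a$ to $a$ after $g(T_x)$ is one of these
stopping times. Namely, $V_a=\sigma_n$ if and only if $\sigma_n<T_x$ and, after
$\sigma_n$, $U$ reaches $x$ before $0$. We apply the strong Markov property at
$\sigma_n$, use \eqref{hit} with $q+\beta$ in place of $q$, and sum over $n$:
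\[
\E\big[e^{-qT_x-\beta(T_x-V_a)}\big]
=\Big(\sum_{n\ge1}\E\big[e^{-q\sigma_n};\,\sigma_n<T_x\big]\Big)
\frac{\sinh\nu a}{\sinh\nu x}.
\]
The sum does not depend on $\beta$. It therefore cancels when we divide this
identity by its case $\beta=0$. Now let $a\downarrow0$. Since $U>0$ on
$(g(T_x),T_x]$, we have $V_a\downarrow g(T_x)$, and so
\begin{equation}\label{ascent}
\E\big[e^{-qT_x-\beta\theta_x}\big]=\kappa(x)\,\E e^{-qT_x},
\qquad\text{where }\ \kappa(x)=\frac{\nu\sinh\mu x}{\mu\sinh\nu x}.
\end{equation}
With $\kappa(0)=1$, the function $\kappa$ is continuous and bounded by $1$ on
$[0,\infty)$.

\medskip
\noi{\bf 3)} \emph{The ascent to the level $X$.} For $b\ge x>0$, the time
$D_b-T_x$ is a function of the path after $T_x$. It is thus independent of
$(T_x,\theta_x)$, and \eqref{inverse} and \eqref{ascent} give
\begin{equation}\label{key}
\E\big[e^{-\beta\theta_x};\,X\ge b\big]
=\E\big[e^{-\beta\theta_x-qD_b}\big]
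=\kappa(x)\,\E e^{-qD_b}=\kappa(x)\,\P(X\ge b).
\end{equation}
The two ends are also equal when $x=0$, since $\theta_0=0$.

Let $X_n=\lfloor nX\rfloor/n$. Take $x=j/n$ in \eqref{key}, and subtract the
case $b=(j+1)/n$ from the case $b=j/n$. Multiplying by $\varphi(j/n)$ and
summing over $j\ge0$, we get
\[
\E\big[\varphi(X_n)\,e^{-\beta\theta_{X_n}}\big]
=\E\big[\varphi(X_n)\,\kappa(X_n)\big].
\]
The map $x\mapsto\theta_x$ is left-continuous on $(0,\infty)$, because
$x\mapsto T_x$ is left-continuous and $g$ is constant near $T_x$. As $X_n\to X$
from below, \eqref{unique} shows that $\theta_{X_n}\to\theta^*(\zeta)$ a.s. By
bounded convergence,
\[
\E\big[\varphi(X)\,e^{-\beta\theta^*(\zeta)}\big]
=\E\big[\varphi(X)\,\kappa(X)\big].
\]
In view of step 1, this is \eqref{exp}. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{prop:h}}

We use the exponential formula \cite[Chapter 3]{K93}: for a Poisson process of
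rate $1$ on an interval $I$ and a Borel function $\psi:I\to[0,1]$, the product
of the values of $\psi$ at the points has expectation
$\exp\{-\int_I(1-\psi)\}$.

Given $e_0=w$, the points $w+\Gamma_k$ form such a process on $(w,\infty)$, and
\[
W=\xi_1+\xi_2+\sum_{k\ge1}\frac{w^2}{(w+\Gamma_k)^2}\,(\xi_{2k+1}+\xi_{2k+2}).
\]
Integrating out the $\xi_k$ by \eqref{xi}, we obtain for $m>0$
\begin{equation}\label{lapW}
\begin{aligned}
\E\big[e^{-m^2W/2}\,\big|\,e_0=w\big]
&=\frac{m^2}{\sinh^2m}\exp\left\{-\int_w^\infty
\Big(1-\frac{(mw/u)^2}{\sinh^2(mw/u)}\Big)du\right\}\\
&=\frac{m^2}{\sinh^2m}\,e^{\,w-wm\coth m}.
\end{aligned}
\end{equation}
Indeed, the integrand has the primitive $u-mw\coth(mw/u)$, which tends to $0$
at infinity. Integration against $w^2e^{-w}dw$ gives
\[
\E\big[e_0^2\,e^{-m^2W/2}\big]=\frac{2\sinh m}{m\cosh^3m}.
\]
For $a\ge0$ we have
$\sqrt{2/\pi}\int_0^\infty qe^{-qs}\sqrt{(s-a)_+}\,ds=e^{-qa}/\mu$. Also,
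$(1-e^{-qW})/W=\int_0^\mu e^{-m^2W/2}\,m\,dm$. Hence, by Tonelli's theorem,
\[
\int_0^\infty qe^{-qs}h(s)\,ds
=\frac{\E e^{-q\xi'}}{\mu}\,\E\left[e_0^2\,\frac{1-e^{-qW}}W\right]
=\frac1{\sinh\mu}\int_0^\mu\frac{2\sinh m}{\cosh^3m}\,dm
=\frac{\tanh^2\mu}{\sinh\mu},
\]
which is \eqref{laph}.

Differentiating $1/\cosh\mu=2\sum_{k\ge0}(-1)^ke^{-(2k+1)\mu}$ shows that the
right side of \eqref{laph} equals $2\sum_{k\ge0}(-1)^k(2k+1)e^{-(2k+1)\mu}$.
This series converges absolutely, so by \eqref{erfc} the two sides of
\eqref{seriesh} have the same Laplace transform. They are equal because both
are continuous. For $h$, continuity follows by dominated convergence: the
variable under the expectation in \eqref{defh} is at most
$e_0^2/\sqrt W\le e_0^2/\sqrt{\xi_1}$, and
$\E\xi^{-1/2}=\sqrt{2/\pi}\int_0^\infty(m/\sinh m)\,dm<\infty$.
\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:main}}\label{ssec:main}

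In \eqref{rho}, the variables $u$ and $v$ are integrated against the laws of
$\xi'$ and $1/e_0$. Thus $\sqrt{2/\pi}\,\rho(x,y)=x\,h((t-y)/x^2)$, and
\eqref{density} and \eqref{explicit} define the same function $p_t\ge0$. We set
$p_t(x,y)=0$ for $y\ge t$.

Fix $x$ and substitute $y=x^2u$, $t=x^2(u+s)$. By \eqref{xi} and \eqref{laph},
\begin{align*}
\int_0^\infty\!\!\int_0^\infty qe^{-qt-\beta y}p_t(x,y)\,dy\,dt
&=\frac1x\int_0^\infty e^{-(q+\beta)x^2u}p_\xi(u)\,du
\int_0^\infty qx^2e^{-qx^2s}h(s)\,ds\\
&=\frac{\nu}{\sinh\nu x}\,\frac{\sinh\mu x}{\cosh^2\mu x}.
\end{align*}
By Proposition \ref{prop:exp}, for bounded continuous $\varphi\ge0$, the
functions
\begin{equation}\label{two}
t\mapsto\E\big[\varphi(U^*(t))\,e^{-\beta\theta^*(t)}\big]
\qquad\text{and}\qquad
t\mapsto\iint\varphi(x)\,e^{-\beta y}p_t(x,y)\,dx\,dy
\end{equation}
therefore have the same Laplace transform.

Both the law of $(U^*(t),\theta^*(t))$ and the measure $p_t(x,y)\,dx\,dy$ are
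the images of their versions at $t=1$ under $(x,y)\mapsto(\sqrt t\,x,ty)$. The
case $\varphi=1$, $\beta=0$ then shows that $p_t$ has mass $1$. The same
scaling shows that the functions \eqref{two} are bounded and continuous, so
they agree for every $t>0$. Since the test functions
$\varphi(x)e^{-\beta y}$ determine a probability measure on $\R_+^2$, the
theorem is proved. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:simul}}

We may assume $f\ge0$. Insert in \eqref{defh} the identity
\[
\frac{\sqrt{r_+}-\sqrt{(r-W)_+}}{W}
=\int_0^1\frac{a\,\1_{\{a^2W<r\}}}{\sqrt{r-a^2W}}\,da,
\]
and read the last integral as an expectation over $\alpha_2$. Then
\eqref{explicit} gives
\[
\E f(U^*(t),\theta^*(t))
=\int_0^\infty\E\Big[f(x,x^2\xi)\,h\Big(\frac t{x^2}-\xi\Big)\Big]\frac{dx}x
=\sqrt{\frac2\pi}\;\E\int_0^{\sqrt{t/Z}}f(x,x^2\xi)\,
\frac{\alpha_2e_0^2\,dx}{\sqrt{t-x^2Z}} .
\]
The substitution $x=a\sqrt{t/Z}$ produces the density of $\alpha_1$ and the
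stated formula. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:theta}}

Integrate \eqref{explicit} in $x$, put $s=(t-y)/x^2$, and expand $p_\xi$ by
\eqref{xi}. The density at $y$ is
\[
\frac{c^2}{2y}\int_0^\infty p_\xi(c^2s)\,h(s)\,ds
=\frac1y\sum_{k\ge1}(-1)^{k+1}\int_0^\infty
\frac{(\pi kc)^2}2\,e^{-(\pi kc)^2s/2}\,h(s)\,ds .
\]
By \eqref{laph}, the $k$-th integral is $\sinh(\pi kc)/\cosh^2(\pi kc)$. These
numbers are summable and $h\ge0$, which justifies the interchange of sum and
integral. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:U}}

We have $1-\tanh\mu x=2\sum_{k\ge1}(-1)^{k-1}e^{-2k\mu x}$. Inverting
\eqref{tanh} by \eqref{erfc}, we find
\begin{equation}\label{tail}
\P(U^*(t)\ge x)=2\sum_{k\ge1}(-1)^{k-1}\erfc\big(kx\sqrt{2/t}\big).
\end{equation}
This holds for all $t$, since the left side equals $\P(U^*(1)\ge x/\sqrt t)$
and is continuous in $t$. Termwise differentiation in $x$ gives the density.

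Take $\gamma$ independent of $e_0$. Polar coordinates show that $2e_0\gamma$
has the law of $B(1)^2$. Hence
$\E e^{-z^2/\gamma}=\P(e_0\gamma>z^2)=\erfc(z)$ for $z>0$. Applying this to
each term of the series for $\P(b^*>x/\sqrt{t\gamma}\mid\gamma)$, which is
legitimate as $\gamma\le1$, we see that $\P(\sqrt{t\gamma}\,b^*>x)$ is also
given by \eqref{tail}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:limit}}

For a continuous path $\omega$ from $0$, let $\underline\omega$ be its running
minimum and $u=\omega-\underline\omega$. Under Wiener measure, $u$ has the law
of $U$ by L\'evy's theorem \cite[Chapter VI]{RY}. By Donsker's theorem and the
continuous mapping theorem \cite{Bi}, it suffices to show that the quantities
\eqref{defs}, computed from $u$, are continuous at almost every $\omega$ for
locally uniform convergence.

\medskip
\noi{\bf 1)} Almost surely, $\underline\omega$ is nonconstant on every
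neighborhood of every zero $z>0$ of $u$. Indeed, by the strong Markov property,
$\underline\omega$ decreases immediately after $d(r)$ for all rational $r>0$,
and $d(r)\in[r,z]$ whenever $r<z$. Fix a path $\omega$ with this property. We
may also assume that the zeros of $u$ are unbounded and accumulate at $0$, that
$u(t)>0$, and that $u$ has a unique maximum point on $[0,g(t)]$.

\medskip
\noi{\bf 2)} Let $\omega_n\to\omega$, and use the index $n$ for quantities
computed from $\omega_n$. Then $u_n\to u$ locally uniformly. We claim that
\begin{equation}\label{ends}
s_n\to s\ \text{ and }\ u(s)>0\quad\Longrightarrow\quad
g_n(s_n)\to g(s)\ \text{ and }\ d_n(s_n)\to d(s).
\end{equation}
Let $\eps>0$ be small. For large $n$, the interval $[g(s)+\eps,d(s)-\eps]$
contains $s_n$, and $u_n$ is positive on it. On the other hand, for
$z\in\{g(s),d(s)\}$, step 1 gives
$\underline\omega(z+\eps)<\underline\omega(z-\eps)$. The same inequality holds
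for $\omega_n$ when $n$ is large, so $u_n$ has a zero within $\eps$ of $z$.
This proves \eqref{ends}.

With $s_n=t$ we get $g_n(t)\to g(t)$, and hence convergence of the maxima of
$u_n$ over $[0,g_n(t)]$ to the maximum of $u$ over $[0,g(t)]$. Every limit
point of $f_n^*(t)$ is then a maximum point of $u$ on $[0,g(t)]$, so
$f^*_n(t)\to f^*(t)$. Applying \eqref{ends} to $s_n=f_n^*(t)$ gives the
convergence of the three remaining quantities.

\medskip
\noi{\bf 3)} For the last assertion, note that on $[k/n,(k+1)/n]$,
\[
\sqrt n\,U^n(s)=\big(U_k+(ns-k)\epsilon_{k+1}\big)_+ .
\]
This function is convex, and if it vanishes inside the interval it stays at $0$
until the right end. So $g^n(1)$, $f^{n,*}(1)$ and $g^{n,*}(1)$ are multiples
of $1/n$, and $(U^{n,*}(1),\theta^{n,*}(1))=(U_n^*/\sqrt n,\theta_n^*/n)$.
\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{BPY} P.~Biane, J.~Pitman and M.~Yor. Probability laws related to the
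Jacobi theta and Riemann zeta functions, and Brownian excursions.
\emph{Bull. Amer. Math. Soc.} 38 (2001), 435--465.

\bibitem{Bi} P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd
ed. Wiley, 1999.

\bibitem{CLMV} C.~Chabriac, A.~Lagnoux, S.~Mercier and P.~Vallois. Elements
related to the largest complete excursion of a reflected BM stopped at a fixed
time. Application to local score. \emph{Stochastic Process. Appl.} 124 (2014).
Statement numbers refer to arXiv:1406.4972.

\bibitem{KA90} S.~Karlin and S.~F. Altschul. Methods for assessing the
statistical significance of molecular sequence features by using general
scoring schemes. \emph{Proc. Natl. Acad. Sci. USA} 87 (1990), 2264--2268.

\bibitem{Kh18} R.~Khanfir. Time and place of the maximum for one-dimensional
diffusion bridges and meanders. arXiv:1807.08808 (2018).

\bibitem{K93} J.~F.~C. Kingman. \emph{Poisson Processes}. Oxford University
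Press, 1993.

\bibitem{LMV15} A.~Lagnoux, S.~Mercier and P.~Vallois. Probability that the
maximum of the reflected Brownian motion over a finite interval $[0,t]$ is
achieved by its last zero before $t$. \emph{Electron. Commun. Probab.} 20
(2015), 1--9.

\bibitem{LMV17} A.~Lagnoux, S.~Mercier and P.~Vallois. Statistical significance
based on length and position of the local score in a model of i.i.d.\
sequences. \emph{Bioinformatics} 33 (2017). doi:10.1093/bioinformatics/btw699.

\bibitem{LMV19} A.~Lagnoux, S.~Mercier and P.~Vallois. Probability density
function of the local score position. \emph{Stochastic Process. Appl.} 129
(2019). hal-01835781.

\bibitem{L77} J.~P. Lehoczky. Formulas for stopped diffusion processes with
stopping times based on the maximum. \emph{Ann. Probab.} 5 (1977), 601--607.

\bibitem{PW14} M.~Perman and J.~A. Wellner. An excursion approach to maxima of
the Brownian bridge. \emph{Stochastic Process. Appl.} 124 (2014), 3106--3120.

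\bibitem{PY96} J.~Pitman and M.~Yor. Decomposition at the maximum for
excursions and bridges of one-dimensional diffusions. In \emph{It\^o's
Stochastic Calculus and Probability Theory}, 293--310. Springer, 1996.

\bibitem{PY99} J.~Pitman and M.~Yor. Laplace transforms related to excursions
of a one-dimensional diffusion. \emph{Bernoulli} 5 (1999), 249--255.

\bibitem{PY01} J.~Pitman and M.~Yor. On the distribution of ranked heights of
excursions of a Brownian bridge. \emph{Ann. Probab.} 29 (2001), 361--384.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian
Motion}, 3rd ed. Springer, 1999.

\bibitem{V91} P.~Vallois. Sur la loi conjointe du maximum et de l'inverse du
temps local du mouvement brownien: application \`a un th\'eor\`eme de Knight.
\emph{Stochastics Stochastics Rep.} 35 (1991), 175--186.

\bibitem{W74} D.~Williams. Path decomposition and continuity of local time for
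one-dimensional diffusions, I. \emph{Proc. London Math. Soc.} (3) 28 (1974),
738--768.

\bibitem{ZH12} H.~Zhang and O.~Hadjiliadis. Drawdowns and the speed of market
crash. \emph{Methodol. Comput. Appl. Probab.} 14 (2012), 739--752.

\end{thebibliography}

\end{document}
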